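\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\pe}{\mathrel{+}=}
\newcommand{\me}{\mathrel{-}=}

\title{Sharp thresholds for the semi-discrete approximation of the Aubry set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimensions and H\"older classes in which the Aubry sets of a
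time-discretized Tonelli Lagrangian on $\T^d$ always accumulate inside the
continuous Aubry set. Camilli and Mendico proved this upper limit for finitely
many static classes, and removed that assumption when $d\le2$, or when $d=3$ and
the Lagrangian is $C^{3,1}$. We show that it can be removed in no other case.
The upper limit fails for magnetic Lagrangians of class $C^{3,\sigma}$ on $\T^3$,
for every $\sigma<1$, and for $C^\infty$ Lagrangians on $\T^d$, for every
$d\ge4$. It fails at every small time step, and already for the support of every
discrete Mather measure. We also compute the first-order term of the discrete
critical value. It gives a selection principle, which shows that the lower limit
can fail for two hyperbolic periodic orbits.

\medskip
\noindent\textbf{2020 AMS:} 35F21; 37J51; 49L25; 49M25.
\end{abstract}

\section{Introduction}

The action-minimizing dynamics of a Tonelli Lagrangian $L$ on $\T^d$ is carried
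by the Mather set $\tM_L$ and by the larger Aubry set $\tA_L$
\cite{Mather1991,Fathi}. The second set also governs uniqueness for the critical
Hamilton--Jacobi equation $H(x,Du)=\alpha(H)$. In the discrete Aubry--Mather model
\cite{Gomes,GT,ST} one fixes a time step $\tau$ and minimizes
$\sum_i\tau L(x_i,(x_{i+1}-x_i)/\tau)$ over sequences of points. This produces a
discrete critical value $\bar L(\tau)$, which tends to $-\alpha(H)$ by a result
of Su and Thieullen \cite{ST}, and discrete sets $\tM_L^\tau\subset\tA_L^\tau$.

Camilli and Mendico \cite{CM} studied the limits of these sets. They proved the
Kuratowski upper limit
\begin{equation}\label{eq:upper}
  \limsup_{\tau\to0}\tA_L^\tau\subset\tA_L
\end{equation}
when $\tA_L$ has finitely many static classes. Using a theorem of Fathi, Figalli
and Rifford \cite{FFR}, they also obtained it with no condition on the static
classes if $d\le2$, or if $d=3$ and $H\in C^{3,1}$. They left open the lower
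limit for several periodic components and for Mather measures. It is natural to
ask whether \eqref{eq:upper} holds for every Tonelli Lagrangian, or at least for
every smooth one. We answer these questions as follows.

\emph{Upper limit.} The inclusion \eqref{eq:upper} holds for all Tonelli
Lagrangians in a given H\"older class, or in $C^\infty$, if and only if $d\le2$,
or $d=3$ and the class is contained in $C^{3,1}$ (Theorem~\ref{thm:main}). In each
of the other cases there is a single Lagrangian such that, for \emph{every} small
$\tau$, \emph{every} discrete Mather measure charges points at a fixed distance
from $\tA_L$. In dimension three it has the form
$\frac12|v|^2+\eta(x)\cdot v+V(x)$ with $\eta$ smooth (Theorem~\ref{thm:three}).
In dimension at least four it is smooth and quadratic in $v$
(Theorem~\ref{thm:four}). Real-analytic Lagrangians are not treated here.

\emph{Lower limit and Mather measures.} For every Tonelli Lagrangian,
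\[
  \bar L(\tau)=-\alpha(H)-\frac\tau2\max_\mu\int D_xL\cdot v\,d\mu+o(\tau),
\]
where $\mu$ ranges over Mather measures, and limits of discrete Mather measures
attain this maximum (Theorem~\ref{thm:selection}). If $\tA_L$ consists of finitely
many equilibria and periodic orbits, only the maximizing components can be
approached, and a unique maximizing component is the Hausdorff limit. Both
lower-limit questions of \cite{CM} therefore have a negative answer
(Example~\ref{ex:two}).

The closest earlier counterexamples are those of Mather \cite[\S18]{Mather2004},
who showed in finite smoothness that the Aubry set need not be upper
semicontinuous with respect to the Lagrangian; see Bernard \cite{Bernard} for
positive results. They do not decide \eqref{eq:upper}. Here the perturbation
cannot be chosen, since it is the discretization error of $L$ itself, and it can
leave a very irregular Aubry set unchanged \cite[Proposition~7.3]{CM}.

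We control this error through an exact differential $Dg(x)\cdot v$, which
affects the discrete problem but not the continuous one. That observation is
taken from \cite[Section~7]{CM}. The three-dimensional example builds on Whitney's
function that is not constant on an arc of critical points \cite{Whitney}. The
smooth example stores discrete data in the digits of real variables, as in Moore
\cite{Moore}, and erases auxiliary data by undoing their computation, as in
Bennett \cite{Bennett}. The first-order correction above appears for sampled
periodic orbits in \cite[Remark~5.13]{CM}. A selection effect due to a spatial
grid is discussed in \cite{CM2}.

\smallskip
Section~\ref{sec:prelim} collects the facts we use, and Section~\ref{sec:main}
states the main theorem. The two counterexamples occupy Sections~\ref{sec:three}
and~\ref{sec:four}. Section~\ref{sec:selection} deals with the lower limit.

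\section{Continuous and discrete Aubry--Mather theory}\label{sec:prelim}

A Tonelli Lagrangian is a $C^2$ function on $\T^d\times\R^d$ which is superlinear
in $v$ and has $D^2_{vv}L>0$. Let $H$ be its Hamiltonian. The minimum of
$\int L\,d\mu$ over closed probability measures is $-\alpha(H)$, and the
minimizers are the Mather measures. They are invariant under the Euler--Lagrange
flow and supported in $\tA_L$, which is a graph over its projection
$\mathcal A_L\subset\T^d$. A point belongs to $\mathcal A_L$ if and only if it
lies on closed curves of duration at least $1$ along which
$\int(L+\alpha(H))\,dt$ is arbitrarily small. A $C^1$ critical subsolution is
never strict on $\mathcal A_L$. See \cite{Fathi} for these facts.

Let $\tau\in(0,1)$. A \emph{chain} is a sequence $(x_i,v_i)$ with
$x_{i+1}=x_i+\tau v_i$. Its action is $\sum\tau L(x_i,v_i)$, and each step has
duration $\tau$. A probability measure $\nu$ is \emph{$\tau$-holonomic} if
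$\int(\varphi(x+\tau v)-\varphi(x))\,d\nu=0$ for all continuous $\varphi$. The
minimum of $\int L\,d\nu$ over such measures is $\bar L(\tau)$. The minimizers are
the \emph{discrete Mather measures}, and $\tM_L^\tau$ is the closure of the union
of their supports. Let $\Phi_\tau(x,y)$ be the infimum of
$\sum\tau(L-\bar L(\tau))$ over chains from $x$ to $y$. A bi-infinite chain is
\emph{static} if, for all $i<j$,
\[
  \sum_{l=i}^{j-1}\tau\bigl(L(x_l,v_l)-\bar L(\tau)\bigr)
  =\Phi_\tau(x_i,x_j)=-\Phi_\tau(x_j,x_i).
\]
The points $(x_i,v_i)$ of static chains form $\tA_L^\tau$. The upper limit in
\eqref{eq:upper} is the set of limits of points of $\tA_L^{\tau_n}$ with
$\tau_n\to0$.

\begin{proposition}[{\cite[Section~3, Theorem~5.4, Remark~5.5,
Proposition~6.1]{CM}}]\label{prop:known}
\leavevmode
\begin{enumerate}
\item The function $\Phi_\tau$ is bounded. The value $\bar L(\tau)$ is at most the
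lower limit of the action per unit time along any infinite chain.
\item We have $\varnothing\ne\tM_L^\tau\subset\tA_L^\tau\subset\{|v|\le\kappa\}$.
The constant $\kappa$ depends only on a bound for $\max_{|v|\le1}|L|$ and on a
superlinear lower bound for $L$.
\item Each discrete Mather measure is the common law of the terms $(x_i,v_i)$ of a
random chain.
\item Weak limits of discrete Mather measures as $\tau\to0$ are Mather measures.
\item The inclusion \eqref{eq:upper} holds if $\tA_L$ is a finite union of
equilibria and periodic orbits, if $d\le2$, or if $d=3$ and $H\in C^{3,1}$.
\end{enumerate}
\end{proposition}

If $L=L_0+Dg(x)\cdot v$ with $g\in C^2(\T^d)$, then $L$ and $L_0$ have the same
action on closed curves, hence the same critical value and Aubry set. In the
discrete problem a remainder survives. Put
\[
  r_\tau^g(x,v):=\frac{g(x+\tau v)-g(x)}\tau-Dg(x)\cdot v
  =\tau\int_0^1(1-s)D^2g(x+s\tau v)[v,v]\,ds .
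\]
For compactly supported $\tau$-holonomic measures, and in particular for closed
chains,
\begin{equation}\label{eq:gauge}
  \int L\,d\nu=\int(L_0-r^g_\tau)\,d\nu .
\end{equation}
All these notions are invariant under linear changes of coordinates, so we may
work on any flat torus.

\section{Convergence of the Aubry set}\label{sec:main}

By a \emph{regularity class} we mean $C^\infty$, or $C^{r,\sigma}$ with $r\ge2$ an
integer and $0\le\sigma\le1$. H\"older conditions are local in $v$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $\mathscr C$ be a regularity class. The inclusion
\eqref{eq:upper} holds for every Tonelli Lagrangian of class $\mathscr C$ on
$\T^d$ if and only if
\[
  d\le2,\qquad\text{or}\qquad d=3\ \text{ and }\ \mathscr C\subset C^{3,1}.
\]
In every other case there is a Tonelli Lagrangian of class $\mathscr C$ with the
following property.
\begin{enumerate}
\item[\rm(F)] There are $\delta,\tau_0>0$ such that, for all $\tau<\tau_0$, the
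support of every discrete Mather measure contains a point $(x,v)$ with
$\dist(x,\mathcal A_L)\ge\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{prop:known}(5), since the Legendre transform
preserves the class $C^{3,1}$. Property (F) contradicts \eqref{eq:upper} by
Proposition~\ref{prop:known}(2). It is proved in Theorem~\ref{thm:three} for $d=3$
and in Theorem~\ref{thm:four} for $d\ge4$.
\end{proof}

\section{A magnetic model in dimension three}\label{sec:three}

Fix $k\in(3,4)$. We construct a Lagrangian of class $C^{3,k-3}$ on
$\R^3/8\Z^3$. Its Aubry set lies in a compact network $\Gamma$, which contains
arcs of zero cost and arbitrarily large kinetic energy joining two fixed points.
The discretization turns a fraction of order $\tau$ of this energy into a gain.
The gain pays for a return trip, and we show that the return must leave a
neighborhood of $\Gamma$.

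\subsection{Construction of the Lagrangian}

Let $Q=[-1,1]^3$ and $p^\pm=(0,0,\pm1)$. Since $1+k/2<3$, we can fix $N+1$
disjoint cubes $Q_i=z_i+\lambda Q$, $0\le i\le N$, in the interior of $Q$, with
\[
  N=\lambda^{-\beta},\qquad \beta>1+k/2 .
\]
For example, take $\lambda=1/(2j)$ and $N=j^3-1$ with $j$ large. The points
$p^\pm$ and $p_i^\pm=z_i+\lambda p^\pm$ are called \emph{ports}. Let
$A(x)=\frac12(-x_2,x_1,0)$. Let $w_0$ be a smooth function of $x_3$, equal to $0$
for $x_3\le-\frac12$ and to $1$ for $x_3\ge\frac12$.

A \emph{pattern} specifies some of the $Q_i$ as \emph{children}. Removing their
interiors from $Q$ leaves the \emph{shell}. The pattern also specifies a smooth
function $\hat w$ and a smooth vector field $\hat b$ on the shell, and a
\emph{wire}. This is a finite union of smooth arcs in the shell which meets its
boundary only at ports and is vertical near them.

\begin{lemma}\label{lem:patterns}
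There are three patterns, each with $\hat w=w_0$ near $\partial Q$, as follows.
\begin{enumerate}
\item[\rm(S)] \emph{Series.} The children are $Q_1,\dots,Q_N$. The wire consists
of disjoint arcs $\gamma_0,\dots,\gamma_N$ joining $p^-$ to $p_1^-$, $p_i^+$ to
$p_{i+1}^-$, and $p_N^+$ to $p^+$. The function $\hat w$ is locally constant near
the wire and equals $(i-1+w_0((x-z_i)/\lambda))/N$ near $\partial Q_i$. The field
$\hat b-A$ is a gradient, and $\hat b$ equals $A$ near $\partial Q$,
$A(\cdot-z_i)$ near $\partial Q_i$, and $0$ on the wire.
\item[\rm(B)] \emph{Branch.} The children are $Q_0,\dots,Q_N$. The wire is that of
{\rm(S)} with two more arcs, from $\gamma_0$ to $p_0^-$ and from $p_0^+$ to
$\gamma_N$. The function $\hat w$ has the properties in {\rm(S)} and equals
$w_0((x-z_0)/\lambda)$ near $\partial Q_0$. The field $\hat b=\zeta_0A(\cdot-z_0)$
vanishes on the wire. Here $\zeta_0$ is a cutoff equal to $1$ near $Q_0$ and to
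$0$ near $\partial Q$ and the other children.
\item[\rm(C)] \emph{Coil.} There are no children, and the wire is one arc from
$p^-$ to $p^+$. The field $\hat b-A$ is a gradient and vanishes near $\partial Q$.
On the wire, $\hat b=D\hat w$ is a nonnegative multiple of the unit tangent.
\end{enumerate}
\end{lemma}

\begin{proof}
Disjoint cubes and arcs do not disconnect $Q$, so the arcs can be chosen one after
another, with those of (S) avoiding $Q_0$. The circulation of $A$ along an arc can
be given any value by inserting a helix in a small ball. Indeed, a horizontal turn
of radius $a$ contributes $\pm\pi a^2$, the number of turns is arbitrary, and $a$
varies continuously.

Suppose that a smooth function is given near the boundary of the shell and that
its gradient is prescribed along disjoint arcs. Using tubular neighborhoods and a
partition of unity, it extends to the shell under two conditions: the data agree
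near the endpoints, and the prescribed circulation along each arc is the
difference of the values at its ends.

In (S), let $\hat b=A+D\varphi$, with $\varphi=0$ near $\partial Q$,
$\varphi=-A(z_i)\cdot x$ near $\partial Q_i$, and $D\varphi=-A$ on the wire. The
data agree on the vertical end segments, and we adjust the circulations of $A$ to
meet the second condition. In (B), take the support of $\zeta_0$ so close to
$Q_0$ that it meets the wire only on the vertical line through $z_0$. In both
cases the values imposed on $\hat w$ agree at the ends of every arc. In (C), take
an arc along which $A$ has circulation $1$. Let $F$ be a nonnegative multiple of
its tangent, vanishing near the ends, with circulation $1$. Prescribe $D\hat w=F$
and $D\varphi=F-A$ on the arc, with $\varphi=0$ near $\partial Q$.
\end{proof}

We iterate these patterns by translation and scaling. A cube of \emph{generation}
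$m$ has the form $Q'=z+\lambda^mQ$. The cube $Q$ carries the branch pattern, and so
do the children $1,\dots,N$ of every branch cube. Child $0$ of a branch cube of
generation $n$ is called a \emph{battery of order $n$}. A battery of order $n$ and
its descendants carry the series pattern in generations less than $m_n$, and the
coil pattern in generation $m_n$. These cubes, and the branch cubes of generation
$n$, are said to have order $n$.

The integers $m_n$ and a number $J_0$ will be chosen below. Put
\[
  J_n:=2^nJ_0,\qquad B_n:=NJ_n\lambda^{(\beta-2)m_n}.
\]
We always require
\begin{equation}\label{eq:mn}
  m_0\ge1,\qquad m_n\ge m_0+n^2+n,\qquad B_n\le\lambda^{(k/2-1)m_n}.
\end{equation}
The last condition holds for large $m_n$ because $\beta-2>k/2-1$. In this section,
constants $c,C$ do not depend on $J_0$ or $(m_n)$.

On the shell of a cube $Q'$ of generation $m$ and order $n$, write
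$\hat x=(x-z)/\lambda^m$ and set
\[
  b(x):=B_n\lambda^m\hat b(\hat x),\qquad
  w(x):=c_{Q'}+\varpi_{Q'}\hat w(\hat x).
\]
Here $\varpi_{Q'}=N^{-m}$ for branch cubes and $\varpi_{Q'}=N^{1-m}$ otherwise. We
take $c_Q=0$ and determine the other constants by continuity. By
Lemma~\ref{lem:patterns}, the formulas agree near the common boundaries of the
shells. Outside $Q$ we set $b=0$ and fix a smooth extension of $w$, constant near
$p^\pm$. Let $K$ be the set of points lying in infinitely many cubes, and put
$b=0$ there. Let $\Gamma$ be the compact set formed by $K$ and all the wires, and
let $d_\Gamma=\dist(\cdot,\Gamma)$.

In the coil pattern, fix a cutoff $0\le\zeta_1\le1$ which vanishes near
$\partial Q$ and equals $1$ outside a thin collar of $\partial Q$. If the collar is
thin enough, $(1-\zeta_1)D\hat w$ vanishes near the wire. Define
\[
  P:=\zeta_1(\hat x)Dw,\quad E:=b-J_nP\quad\text{in coils of order }n,
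  \qquad P:=0,\quad E:=b\quad\text{elsewhere}.
\]
The choice of $B_n$ gives $b=J_nDw$ on the wires of coils of order $n$. Hence
$E=0$ on $\Gamma$. Finally, let $\Delta$ be a regularized distance to $\Gamma$
\cite[Chapter~VI, Theorem~2]{Stein}. It is smooth off $\Gamma$, with
$cd_\Gamma\le\Delta\le Cd_\Gamma$ and $|D^j\Delta|\le C_jd_\Gamma^{1-j}$. Set
\[
  W:=|E|^2+\Delta^k,\qquad\text{so that}\qquad W^{-1}(0)=\Gamma .
\]

\begin{lemma}\label{lem:reg}
\leavevmode
\begin{enumerate}
\item The function $w$ extends across $K$ to a $C^2$ function, and
\[
  |Dw-P|\le Cd_\Gamma^{\beta-1},\qquad
  |D^2w|\le C\bigl(d_\Gamma^{\beta-2}+\lambda^{(\beta-2)m_0}\bigr).
\]
\item We have $b=b_*+D\phi$ with $b_*\in C^\infty$ and $\phi\in C^2$, and
$|b|+|E|+|Db|+|D^2\phi|\le C\sup_nB_n$.
\item The functions $|b|^2$ and $W$ are of class $C^{3,k-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w^{(m)}$ be obtained by using $w_0$ in place of the pattern in all cubes
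of generation $m$. Then $\|w^{(m+1)}-w^{(m)}\|_{C^2}\le C\lambda^{(\beta-2)m}$.
Thus $w\in C^2$, its first two derivatives vanish on $K$, and
$|D^jw|\le C\lambda^{(\beta-j)m}$ on shells of generation $m$ for $j=1,2$. On such
a shell, $Dw-P$ vanishes near the wire and near the ports. The adjacent shells have
wires near the common boundary only at the ports, and only finitely many
configurations occur up to scaling. So $Dw-P$ vanishes there at distance less than
$c\lambda^m$ from $\Gamma$. The same holds outside $Q$, with $m=0$. Since $P=0$
outside the coils, and coils have generation at least $m_0$, both bounds follow.

(2) Let $b_*$ be the sum, over branch cubes of all generations $n$, of
$B_n\lambda^n(\zeta_0A(\cdot-z_0))(\hat x)$. These terms have disjoint supports.
Since $B_n\le\lambda^{n^2/2}$, the sum converges in $C^\infty$. The field $b-b_*$
vanishes outside the batteries. In a battery of order $n$ it is smooth, curl free
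and compactly supported, with derivative $O(B_n)$. It is therefore the gradient of
a function supported in the battery, with $C^2$ norm $O(B_n)$. The sum $\phi$ of
these functions converges in $C^2$. The remaining bounds follow by scaling.

(3) Suppose that $\varrho\ge0$ is Lipschitz, that $u=0$ on $\{\varrho=0\}$, and
that $u$ is smooth elsewhere with $|D^ju|\le C\varrho^{k-j}$ for $j\le4$. Then
$u\in C^{3,k-3}$. To estimate $D^3u(x)-D^3u(y)$, use $j=4$ if
$|x-y|\le c\varrho(x)$ and $j=3$ otherwise.

This applies to $\Delta^k$ with $\varrho=d_\Gamma$. For $|b|^2$ and $|E|^2$, let
$\varrho(x)$ be the infimum of $\lambda^m+\dist(x,Q')$ over all cubes $Q'$, where
$m$ is the generation of $Q'$. It vanishes exactly on $K$ and is comparable to
$\lambda^m$ on shells of generation $m$. A shell of order $n$ has $m\le m_n$, so
\eqref{eq:mn} gives
\[
  |D^jb|+|D^jE|\le C_jB_n\lambda^{m(1-j)}\le C_j\lambda^{m(k/2-j)} .
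\]
The Leibniz rule completes the proof.
\end{proof}

Fix a smooth periodic function $q$ equal to $\frac12|x|^2$ on $2Q$. With
$g:=\phi+q$ and $L_0:=\frac12|v-b|^2+W$, define
\begin{equation}\label{eq:L3}
  L:=L_0+Dg\cdot v=\tfrac12|v|^2+(Dq-b_*)\cdot v+\tfrac12|b|^2+W .
\end{equation}
This Lagrangian has the announced form and regularity. Since $L_0\ge0$ and
$L_0(p^-,0)=0$, we have $\alpha(H)=0$. Since $H(x,Dg)=-W$, we have
$\mathcal A_L\subset\Gamma$.

\subsection{Discrete Mather measures}

Let $\Gamma_n\subset\Gamma$ be the arc from $p^-$ to $p^+$ which follows the series
wires in branch cubes of generation less than $n$ and passes through every battery
of order $n$. Its length $\ell_n\ge2$ depends only on $n$ and $m_n$. Along it,
$W=0$ and $b=J_nDw$ is a nonnegative multiple of the tangent. In particular, $b$
has circulation $J_n$ along $\Gamma_n$. Put $T_n:=\ell_n^2+3$.

We now choose the parameters. If $|b|,|E|\le1$, then $2L_0\le C_1$ for $|v|\le2$,
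with $C_1$ independent of the parameters. Set
\[
  a_*:=128(C_1+18),\qquad \Lambda:=32a_*,\qquad J_0:=6\Lambda .
\]
Take $m_0$ so large that $|b|,|E|,|Db|\le1$, $|D^2\phi|\le\frac12$ and
$\Lambda|D^2w|\le1+C\Lambda d_\Gamma^{\beta-2}$. On coils of order $n$ we have
$|J_nP|\le CB_n$. We can thus choose the $m_n$ successively so that \eqref{eq:mn}
holds and
\begin{equation}\label{eq:deep}
  8|J_{n'}P|^2\le\frac1{2T_n}\qquad\text{on coils of order }n'>n .
\end{equation}
For small $\tau$, let $n=n(\tau)$ be defined by $a_*\le\tau J_n<2a_*$.

\begin{lemma}\label{lem:up3}
For all small $\tau$, $\bar L(\tau)\le-1/T_n$.
\end{lemma}

\begin{proof}
Let $u=1/\ell_n$. Let $\gamma$ run along $\Gamma_n$ with speed $|b|+u$ and then
rest at $p^+$. It arrives by time $\ell_n^2$, and
$|\dot\gamma-b(\gamma)|\le u$. Consider the chain $x_i=\gamma(i\tau)$, stopped on
arrival. Write $b_i=b(x_i)$, and let $s_i$ be the maximal speed of $\gamma$ during
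step $i$. As $|Db|\le1$, we have $s_i\le|b_i|+u+\tau s_i$. Hence
\[
  s_i\le2(|b_i|+u),\qquad |v_i-b_i|\le u+\tau s_i\le2u+2\tau|b_i| .
\]
On $Q$ we have $D^2g\ge\frac12\mathrm{Id}$, so $r^g_\tau\ge\frac\tau4|v|^2$ for
steps in $Q$. For $\tau\le1/128$ it follows that
\[
  (L_0-r_\tau^g)(x_i,v_i)\le|v_i-b_i|^2-\frac\tau8|b_i|^2
  \le8u^2-\frac\tau{16}|b_i|^2 .
\]
Moreover $\sum\tau u^2\le2$ and
$J_n\le\int|\dot\gamma|^2\,dt\le8\sum\tau(|b_i|^2+u^2)$. Therefore
\[
  \sum\tau(L_0-r_\tau^g)(x_i,v_i)\le17-\tau J_n/128\le-C_1-1 .
\]
Close the chain by $\lceil1/\tau\rceil$ equal steps along the segment from $p^+$ to
$p^-$. This adds at most $C_1$. By \eqref{eq:gauge}, the closed chain has action at
most $-1$, and its duration is at most $T_n$.
\end{proof}

\begin{theorem}\label{thm:three}
For every $k\in(3,4)$, the Lagrangian \eqref{eq:L3} is of class $C^{3,k-3}$ and has
property {\rm(F)}.
\end{theorem}

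\begin{proof}
Since $2\beta-2>k$, Lemma~\ref{lem:reg} gives $\delta\in(0,\frac12)$ such that
\begin{equation}\label{eq:delta}
  3\Lambda^2|Dw-P|^2\le\Delta^k,\qquad |D^2(g-\Lambda w)|\le4
  \qquad\text{on }\{d_\Gamma\le2\delta\}.
\end{equation}
Let $\tau$ be small, with $\kappa\tau\le\delta$. Suppose that a discrete Mather
measure $\nu$ is supported over $\{d_\Gamma\le\delta\}$. Applying \eqref{eq:gauge}
with $g-\Lambda w$ in place of $g$, we get
\[
  \bar L(\tau)\ge\int F\,d\nu,\qquad
  F:=\tfrac12|v-b|^2+W+\Lambda Dw\cdot v-2\tau|v|^2 .
\]
Use $|v|^2\le2|v-b|^2+2|b|^2$ and $\tau\le1/16$, and minimize in $v$. This gives
\[
  F\ge W-4\tau|b|^2+\Lambda Dw\cdot b-\Lambda^2|Dw|^2 .
\]
Write $b=E+J_{n'}P$, where $n'$ is the order of the coil containing the point.
Outside the coils $P=0$, and we take $n'=0$. We have $Dw\cdot P\ge|P|^2$ and
$\frac12|E|^2+\Lambda Dw\cdot E\ge-\frac12\Lambda^2|Dw|^2$. Hence
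\begin{align*}
  F&\ge\Delta^k-\tfrac32\Lambda^2|Dw|^2+(\Lambda J_{n'}-8\tau J_{n'}^2)|P|^2\\
   &\ge\bigl(\Delta^k-3\Lambda^2|Dw-P|^2\bigr)
     +\bigl(\Lambda J_{n'}-3\Lambda^2-8\tau J_{n'}^2\bigr)|P|^2 .
\end{align*}
The first bracket is nonnegative by \eqref{eq:delta}, and
$\Lambda J_{n'}-3\Lambda^2\ge\frac12\Lambda J_{n'}$. If $n'\le n$, then
$8\tau J_{n'}\le\Lambda/2$ and $F\ge0$. If $n'>n$, then $F\ge-1/(2T_n)$ by
\eqref{eq:deep}. Thus $\bar L(\tau)\ge-1/(2T_n)$, contrary to
Lemma~\ref{lem:up3}. Since $\mathcal A_L\subset\Gamma$, property (F) follows.
\end{proof}

\section{A smooth model in dimension at least four}\label{sec:four}

We first build a scalar recurrence which runs an infinite hierarchy of counters.
Driving the counter of level $n$ eventually makes the top counter overflow, unless
one pays for errors. We then suspend the recurrence to a Lagrangian. In the
continuous problem driving has a positive cost, whereas the discretization makes
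it profitable at a level depending on $\tau$.

\subsection{A counting recurrence}

Given functions $f$ and $V\ge0$ on $\R$, the \emph{energy} of a finite sequence
$x=(x_t)_{t_-\le t\le t_+}$ is
\[
  \mathcal E(x):=\sum_{t=t_-+2}^{t_+-1}e_t^2+\sum_{t=t_-}^{t_+}V(x_t),
  \qquad e_t:=x_{t+1}-x_{t-2}-f(x_t).
\]
Below, $S$ will detect overflows of the top counter, and $\psi_n$ will detect the
driving at level $n$.

\begin{proposition}\label{prop:counter}
There are smooth functions $f$, $V\ge0$, $0\le S\le1$ and $0\le\psi_n\le1$
$(n\ge0)$, numbers $\omega_n>0$, an integer $\ell$ and a constant $K$ with the
following properties.
\begin{enumerate}
\item The functions $f$, $V-1$, $S$ and $\psi_n$ are supported in
$[-\frac1{16},\frac1{16}]$. Moreover $|f|\le\frac1{16}$, and $S+V\ge1$ on $\spt S$.
\item The $\psi_n$ have disjoint supports and $\|\psi_n\|_{C^r}\le C_r^{n+1}$.
Also $\omega_0=1$ and $n^2\le\omega_{n-1}/\omega_n\le Kn^2$.
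\item With $U:=\sum_n\omega_n\psi_n$, every finite sequence satisfies
\[
  \Bigl|\sum_t(S-U)(x_t)\Bigr|\le K\bigl(1+\mathcal E(x)\bigr).
\]
\item For each $n$ there is a sequence $(x_t)_{t\in\Z}$ of zero energy such that
$\psi_{n'}(x_t)$ equals $1$ if $n'=n$ and $\ell^n$ divides $t$, and $0$ otherwise.
\end{enumerate}
\end{proposition}

We give the construction and one lemma, and then prove the proposition.

\emph{The program.} Let $G\ge3$ be an odd integer, to be fixed later. At level
$m\ge1$ put
\[
  M=M_m:=Gm+1,\qquad (q_1,q_2,q_3):=(G,M,M+1),\qquad N_m:=q_1q_2q_3 .
\]
The $q_j$ are pairwise coprime. Consider three real registers $Y_j=p_j+\xi_j$,
indexed modulo $3$, with integer parts $p_j$ and small fractional parts $\xi_j$.
An \emph{instruction} reads register $j$ and adds a number $\phi(p_j,\xi_j)$ to
register $j+1$. We use three types:
\begin{enumerate}
\item[(N)] $j=1$ and $\phi=f_{m+1}(\xi_1)$;
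\item[(L)] $\phi=0$ or $\phi=\pm\xi_j$;
\item[(I)] $\phi=F(p_j)S(\xi_j)$, with $F$ integer valued.
\end{enumerate}
The functions $f_{m+1}$ and $S$ are defined below. The elementary matrices
$E_{21},E_{32},E_{13}$ generate $SL_3(\Z)$. Hence cyclic permutations of
$(\xi_1,\xi_2,\xi_3)$ are words in instructions (L).

A \emph{rest state} is a triple with $p_j\in\{0,2,\dots,2q_j-2\}$. Brackets denote
indicators. For $i=1,2,3$ in turn, perform
\begin{gather*}
  p_{i+1}\pe[p_i=2q_i-2];\quad p_{i+2}\pe[p_{i+1}\text{ odd}];\quad
  p_i\pe2-2q_i[p_{i+2}\text{ odd}];\\
  p_{i+2}\me[p_{i+1}\text{ odd}];\quad p_{i+1}\me[p_i=0].
\end{gather*}
On rest states, these five operations add $2$ to $p_i$ modulo $2q_i$ and restore
the other two integers. Then perform
\begin{equation}\label{eq:signal}
  p_3\pe[p_2=0];\quad p_1\pe[p_3=1];\quad p_1\me[p_3=1];\quad p_3\me[p_2=0].
\end{equation}
This has no net effect, but halfway through $p_1=1$ exactly when the new rest state
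is $(0,0,0)$. At all times $0\le p_j<2q_j$. By the Chinese remainder theorem, the
nineteen operations add $1$ to a counter in $\Z/N_m\Z$ and signal when it
reaches~$0$.

A \emph{round} starts with (N). It continues with the nineteen operations, written
as instructions (I). Each is preceded by a word in (L) which brings $\xi_1$ into
the register to be read, and followed by the inverse word. A final cyclic
permutation makes the total effect on the fractional parts equal to
\begin{equation}\label{eq:round}
  (\xi_1,\xi_2,\xi_3)\longmapsto(\xi_2+f_{m+1}(\xi_1),\,\xi_3,\,\xi_1).
\end{equation}
If $S(\xi_1)\in\{0,1\}$, the counter advances by $S(\xi_1)$.

Insert null instructions so that instruction $c$, with function $\phi_c$, reads
register $c$ modulo $3$, and so that the length $\ell$ of a round is a multiple of
$3$. The values read at successive times then obey
$Y_{t+1}=Y_{t-2}+\phi_c(Y_t)$, where $c\equiv t$ modulo $\ell$. The values read at
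the phases $\ell-1$, $\ell$, $1$ form the state between two rounds. Let
$c_*\equiv1\pmod3$ be the phase just after the second operation in
\eqref{eq:signal}.

Choose $\eta\le\frac1{16}$ so that all partial products of the instructions (L) of
a round map $[-\eta,\eta]^3$ into $[-\frac1{16},\frac1{16}]^3$. Put
$s:=2^{-\ell-1}\eta$. The numbers $\ell$, $c_*$, $\eta$ and $s$ do not depend on
$G$ or $m$.

\emph{The functions.} We record the phase in the position of the variable. For
$1\le c\le\ell$ let
\[
  \Theta_c(Y):=s\Bigl(2^c+\frac Y{100\,q_c}\Bigr),\qquad
  \Sigma_c:=\{0,\dots,2q_c-1\},
\]
keeping only the even elements of $\Sigma_c$ when $c\in\{\ell-1,\ell,1\}$. Add a
driving position $\Theta_0(Y):=s(1+Y/100)$, with $\Sigma_0:=\{0\}$. Let
$c^+,c^-\in\{1,\dots,\ell\}$ be congruent to $c+1$ and $c-2$ modulo $\ell$.

Fix a smooth $0\le\zeta\le1$, equal to $1$ on $[-\frac18,\frac18]$ and supported in
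$(-\frac14,\frac14)$. At $x=\Theta_c(p+\xi)$, with $p\in\Sigma_c$ and
$|\xi|\le\frac12$, set
\begin{align*}
  f_m(x)&:=s\,\zeta(\xi)\Bigl(2^{c^+}-2^{c^-}+\frac{\phi_c(p,\xi)}{100\,q_{c+1}}\Bigr)
    \quad\text{if }c\ge1,\qquad f_m(x):=0\quad\text{if }c=0,\\
  V_m(x)&:=1-\zeta(2\xi)+[c=1]\,M^{-2}\zeta(\xi)V_{m+1}(\xi),\\
  S(x)&:=\bigl[(c,p)\in\{(0,0),(c_*,1)\}\bigr]\,\zeta(\xi/2),\qquad
  \psi_0(x):=[c=0]\,\zeta(\xi),\\
  (\mathcal Tu)(x)&:=[c=1]\,\zeta(\xi)u(\xi).
\end{align*}
Elsewhere $V_m=1$ and the other functions vanish. Since $q_1=q_{c_*}=G$, the
functions $S,\psi_0$ and the operator $\mathcal T$ do not depend on $m$, and
$\mathcal T$ is bounded on every $C^r$. The definitions have the form
\[
  f_m=f_m^\circ+\frac s{100M_m}\mathcal Tf_{m+1},\qquad
  V_m=V_m^\circ+M_m^{-2}\mathcal TV_{m+1},
\]
with $\|f_m^\circ\|_{C^r}+\|V_m^\circ\|_{C^r}\le C_rm^r$. We solve them by
iteration. The resulting series converge in $C^\infty$, because
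$M_1\cdots M_m\ge m!$. They give smooth functions with $|f_m|\le\eta$ and
$V_m\ge0$. Put
\[
  \psi_n:=\mathcal T^n\psi_0,\qquad
  U_m:=\sum_{n\ge0}\frac{\psi_n}{N_m\cdots N_{m+n-1}}
     =\psi_0+N_m^{-1}\mathcal TU_{m+1}.
\]
The $\psi_n$ have disjoint supports, so $0\le U_m\le1$.

The \emph{cells} of level $m$ are the intervals $\Theta_c(p+[-\frac18,\frac18])$
with $p\in\Sigma_c$. They lie in $(0,\eta)$, and $V_m\ge1$ outside them. On the
$s/(800G)$-neighborhood of each cell, $S$ is constant and equal to $0$ or $1$. Let
$\mathcal E_m$ be the energy defined by $f_m,V_m$, and put
$D_m(x):=\sum_t(S-U_m)(x_t)$.

\begin{lemma}\label{lem:renorm}
There are $C_*$, independent of $G$ and $m$, and $\delta\in(0,1)$, independent of
$m$, with the following property. If $x$ is nonempty and every summand of
$\mathcal E_m(x)$ is less than $\delta M^{-2}$, then there is a shorter, possibly
empty, sequence $x'$ such that
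\[
  \mathcal E_{m+1}(x')\le C_*M^2\mathcal E_m(x),\qquad
  |D_m(x)-N_m^{-1}D_{m+1}(x')|\le C_* .
\]
\end{lemma}

\begin{proof}
Every $x_t$ lies in a cell. Write $x_t=\Theta_{c_t}(Y_t)$ and $Y_t=p_t+\xi_t$, with
$|\xi_t|\le\frac18$. Terms with $c_t=0$ contribute nothing to $D_m$. Suppose that
$t_-+2\le t<t_+$ and $c_t\ne0$. Then $e_t/s$ differs by at most $3/50$ from the
integer
\[
  2^{c_{t+1}}+2^{c_t^-}-2^{c_{t-2}}-2^{c_t^+}.
\]
For small $\delta$ this integer vanishes. A sum of two powers of $2$ determines its
exponents, and $c_t^+\ne c_t^-$. Hence $c_{t+1}=c_t^+$ and $c_{t-2}=c_t^-$. It
follows that
\[
  Y_{t+1}=Y_{t-2}+\phi_{c_t}(Y_t)+r_t,\qquad |r_t|\le200M|e_t|/s .
\]

Thus the phases advance cyclically from the first such index on. Let
$t_0<\dots<t_J$ be the indices of phase $1$ which come at least two steps after it.
The indices outside $[t_0,t_J)$ contribute at most $3\ell$ to $|D_m(x)|$. If there
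are fewer than two indices $t_j$, then $|D_m(x)|\le3\ell$ and we take $x'$ empty.
Otherwise let $x'_j:=\xi_{t_j}$ for $0\le j<J$. Then
\[
  V_{m+1}(x_j')\le M^2V_m(x_{t_j})<1,
\]
so $x'_j$ lies in a cell of level $m+1$.

Round $j$ starts in a rest state, by the choice of the $\Sigma_c$. Let $R_j$ be the
sum of the $|r_t|$ over this round, so that $R_j\le C\sqrt\delta$. We claim that its
integer parts agree with those of the error-free round from the same state, and
that its fractional parts agree up to $CR_j$. Here $C$ depends only on the list of
instructions.

We argue by induction over the instructions. Instruction (N) comes first and reads
the exact value. An instruction (I) reads a fractional part within $CR_j$ of
$x'_j$. For small $\delta$ the function $S$ takes there the value
$S(x_j')\in\{0,1\}$. Every instruction therefore adds the correct integer, plus a
number of modulus at most $\frac18$, plus $r_t$. All fractional parts are at most
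$\frac18$ in modulus and $|r_t|<\frac12$, so the new integer part is correct. The
error goes into the fractional part, where it is then transformed linearly. This
proves the claim.

Applying \eqref{eq:round} to three consecutive rounds gives
\[
  |x'_{j+1}-x'_{j-2}-f_{m+1}(x'_j)|\le C(R_{j-2}+R_{j-1}+R_j),
\]
and the energy bound follows. In round $j$ the counter advances by $S(x_j')$. The
sum of $S(x_t)$ over the round is $1$ if the counter advances to $0$, and $0$
otherwise. Hence, with $t$ ranging over $[t_0,t_J)$,
\[
  \Bigl|\sum_tS(x_t)-N_m^{-1}\sum_jS(x_j')\Bigr|\le1,\qquad
  \sum_tU_m(x_t)=N_m^{-1}\sum_jU_{m+1}(x_j').
\]
This gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Fix $G\ge2C_*$, so that
\begin{equation}\label{eq:gain}
  C_*M_m^2/N_m\le\tfrac12 .
\end{equation}
This is where the third register is needed. Let $f=f_1$, $V=V_1$ and
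$\omega_n=(N_1\cdots N_n)^{-1}$, so that $U=U_1$. Properties (1) and (2) are clear
from the construction.

For (3), put $K_m:=(2C_*+1)\delta^{-1}\sum_{i\ge0}2^{-i}M_{m+i}^2<\infty$. We prove
\[
  |D_m(x)|\le2C_*+K_m\mathcal E_m(x)
\]
for all $m$ at once, by induction on the length of $x$. Delete the indices $t$ at
which $e_t^2$ or $V_m(x_t)$ is at least $\delta M_m^{-2}$. Their number $p$ is at
most $M_m^2\mathcal E_m(x)/\delta$. At most $p+1$ segments $y$ remain, and
Lemma~\ref{lem:renorm} applies to each. By the induction hypothesis and
\eqref{eq:gain},
\[
  |D_m(y)|\le C_*+N_m^{-1}\bigl(2C_*+K_{m+1}C_*M_m^2\mathcal E_m(y)\bigr)
  \le2C_*+\tfrac12K_{m+1}\mathcal E_m(y).
\]
Summing, we obtain
$|D_m(x)|\le p+2C_*(p+1)+\frac12K_{m+1}\mathcal E_m(x)$, which is at most the
required bound.

We prove (4) at all levels, by induction on $n$. For $n=0$ take the constant
sequence $\Theta_0(0)$. Given a zero-energy sequence $x'$ at level $m+1$, run the
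level $m$ program without errors, with fractional parts $(x'_j,x'_{j-2},x'_{j-1})$
at the start of round $j$. Since $|x_j'|\le\eta$, all fractional parts stay in
$[-\frac1{16},\frac1{16}]$. The sequence $\Theta_c(Y_t)$ therefore has zero energy
at level $m$. Along it $\psi_0=0$, while $\psi_{n+1}$ equals $\psi_n(x_j')$ at the
start of round $j$ and vanishes at other times. A shift of the index gives (4).
\end{proof}

\subsection{Construction of the Lagrangian}

Let $\chi(\vartheta)=c\exp\bigl(-\frac1{\vartheta-1/4}-\frac1{3/4-\vartheta}\bigr)$
on $(\frac14,\frac34)$ and $\chi=0$ elsewhere, normalized by $\int\chi=1$. This
function is of Gevrey class $2$, so its Fourier transform is
$O(e^{-c\sqrt{|\xi|}})$. By Poisson summation, for every $\vartheta$,
\begin{equation}\label{eq:poisson}
  \Bigl|\sum_i\tau\chi(\vartheta+i\tau)-1\Bigr|
  +\Bigl|\sum_i\tau\chi'(\vartheta+i\tau)\Bigr|\le\rho:=Ce^{-c/\sqrt\tau}.
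\end{equation}
Let $\Pi=4(1+\max\chi)$. We work on the torus of points
$z=(\theta,y)\in(\R/3\Z)\times(\R/\Pi\Z)^3$, with the coordinates of $y$ indexed
modulo $3$. Extend the functions of Proposition~\ref{prop:counter} periodically
from $[-\Pi/2,\Pi/2)$. By property (2), $U$ and
\[
  h:=\sum_nn^4\omega_n\psi_n
\]
are smooth. Let $\iota$ be smooth and $\Pi$-periodic, with $\iota(y)=y$ for
$|y|\le\Pi/4$. For $\theta=j+\vartheta$, with $j\in\Z$ and $0\le\vartheta\le1$, set
\begin{align*}
  b(z)&:=\partial_\theta+\chi(\vartheta)f(y_j)\,\partial_{y_{j+1}}
        +\chi'(\vartheta)\,\partial_{y_{j+2}},\\
  g(z)&:=-\chi''(\vartheta)\,h(y_j)\,\iota(y_{j+2}),\\
  L_0(z,v)&:=\tfrac12|v-b(z)|^2+\chi(\vartheta)\,(V+\varepsilon U)(y_j),
\end{align*}
and define the smooth Tonelli Lagrangian
\begin{equation}\label{eq:L4}
  L:=L_0+Dg\cdot v .
\end{equation}
The number $\varepsilon\in(0,1]$ will be fixed in Lemma~\ref{lem:low4}. Until then,
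constants are independent of $\varepsilon$, as is $\kappa$. We also use
\begin{gather*}
  a(z,v):=|v-b(z)|^2+\chi(\vartheta)V(y_j),\qquad
  \overline U(z):=[\tfrac18\le\vartheta\le\tfrac78]\,U(y_j),\\
  Z:=\{z:\ \theta=j\text{ and }y_j\in\spt S\text{ for some }j\}.
\end{gather*}
Recall that a nonnegative periodic $C^2$ function $u$ satisfies $|u'|^2\le Cu$.
Hence
\begin{equation}\label{eq:glaeser}
  u(y')\le2u(y)+C|y'-y|^2\qquad\text{for }u=V,\,U,\,h .
\end{equation}

We treat curves and chains together. For a chain, $\gamma=(\theta,y)$ is its
piecewise affine interpolation and $\underline t:=\tau\lfloor t/\tau\rfloor$. For
an absolutely continuous curve $\gamma$, we put $\tau=\rho=0$ and
$\underline t:=t$. In both cases write
$a(t):=a(\gamma(\underline t),\dot\gamma(t))$.

A path on $[0,T]$ is \emph{regular} if $\int a\le\epsilon_0$ on every interval of
length at most $2$. Here $\epsilon_0$ is a small fixed number, and $\tau$ is small.
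On such an interval the lifted coordinate satisfies
\begin{equation}\label{eq:clock}
  |\theta(t')-\theta(t)-(t'-t)|\le\Bigl(2\int_t^{t'}a\Bigr)^{1/2}.
\end{equation}
For integers $j>\theta(0)$, let $t_j$ be the first time at which $\theta=j$. The
intervals $I_j=[t_j,t_{j+1}]$ contained in $[0,T]$ have length between $\frac78$
and $2$. They cover $[0,T]$ except for two intervals of length at most $2$. For
these $j$, let $\epsilon_j^2:=\int_{I_j}a$, and let $x_j\in[-\Pi/2,\Pi/2)$
represent $y_j(t_j)$.

\begin{lemma}\label{lem:sample}
For a regular path, $|y_j(t)-x_j|\le C\epsilon_j$ on $I_j$, and
\begin{gather}
  \mathcal E(x)\le C\Bigl(\int_0^Ta\,dt+\rho^2T\Bigr),\label{eq:s1}\\
  \int_{I_j}\overline U(\gamma(\underline t))\,dt\le C\bigl(U(x_j)+\epsilon_j^2\bigr),
  \qquad
  \varepsilon U(x_j)\le C\int_{I_j}L_0(\gamma(\underline t),\dot\gamma(t))\,dt .
  \label{eq:s2}
\end{gather}
\end{lemma}

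\begin{proof}
For $t\in I_j$ we have $j-\frac18<\theta(\underline t)\le j+1$, and
$\underline t\in I_j$ whenever $\theta(\underline t)\ge j$. So only the $j$th copy
of $\chi$ is active. The $y_j$-component of $b$ vanishes there, which gives the
first assertion. By \eqref{eq:clock} and \eqref{eq:poisson},
\[
  \int_{I_j}\chi(\theta(\underline t)-j)\,dt=1+O(\epsilon_j+\rho),\qquad
  \int_{I_j}\chi'(\theta(\underline t)-j)\,dt=O(\epsilon_j+\rho).
\]
The first integral is thus at least $\frac12$. Together with \eqref{eq:glaeser},
this gives \eqref{eq:s2} and $V(x_j)\le C\epsilon_j^2$.

Over $I_j$, the coordinate $y_{j+1}$ increases by $f(x_j)+O(\epsilon_j+\rho)$, and
the other two coordinates change by $O(\epsilon_j+\rho)$. Following
$y_{j+1}=y_{j-2}$ over $I_{j-2}\cup I_{j-1}\cup I_j$, we find
\[
  e_j=O(\epsilon_{j-2}+\epsilon_{j-1}+\epsilon_j+\rho)\quad\text{modulo }\Pi .
\]
If $x_{j+1}$ and $x_{j-2}$ lie in $[-\frac1{16},\frac1{16}]$, then $|e_j|<1$ and the
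estimate holds in $\R$. Otherwise
$e_j^2\le(\Pi+1)^2(V(x_{j+1})+V(x_{j-2}))$. Summation gives \eqref{eq:s1}.
\end{proof}

\begin{lemma}\label{lem:gate}
For every $\varepsilon\in(0,1]$, $\alpha(H)=0$ and $\mathcal A_L\cap Z=\varnothing$.
\end{lemma}

\begin{proof}
We have $L_0\ge0$. The sequences of Proposition~\ref{prop:counter}(4) define
integral curves of $b$ with mean action $\varepsilon\omega_n\ell^{-n}\to0$. Hence
$\alpha(H)=0$.

Consider a closed curve through $Z$, of duration at least $1$ and with small
action $\sigma$. Traverse it $p$ times. The resulting path is regular, and $\theta$
increases by at least $3$ in each period. A passage through $Z$ at $\theta=j$ takes
place during $I_j$, so $x_j$ is within $C\sqrt\sigma$ of $\spt S$. For small
$\sigma$ this gives $(S+V)(x_j)\ge\frac12$, for at least $p-3$ distinct indices
$j$. By Proposition~\ref{prop:counter}(3) and Lemma~\ref{lem:sample},
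\[
  \frac{p-3}2\le\sum_jU(x_j)+K+(K+1)\mathcal E(x)\le K+\frac{Cp\sigma}\varepsilon .
\]
Letting $p\to\infty$ gives $\sigma\ge\varepsilon/(2C)$. The actions of such curves
are therefore bounded away from zero.
\end{proof}

\subsection{Discrete Mather measures}

Put $c_1:=12/\int(\chi'')^2$, and let $n=n(\tau)$ be the least positive integer with
$\tau n^4\ge c_1\varepsilon$. For small $\tau$ we also have
$\tau n^4\le2c_1\varepsilon$.

\begin{lemma}\label{lem:up4}
For all small $\tau$,
$\bar L(\tau)\le-\varepsilon\omega_n\ell^{-n}+C\rho^2/\tau$.
\end{lemma}

\begin{proof}
Take the sequence of Proposition~\ref{prop:counter}(4) for this $n$. We build a
chain with $\theta_i=i\tau$ which enters each window $j\le\theta<j+1$ with
\[
  (y_j,y_{j+1},y_{j+2})=(x_j,x_{j-2},x_{j-1}).
\]
Use $v_i=b(z_i)$, except at the first step with $\vartheta\ge\frac78$. At that step,
correct $y$ so that the next window is entered as required. By
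\eqref{eq:poisson} the correction is $O(\rho)$. It takes place where
$L=\frac12|v-\partial_\theta|^2$, so it costs $O(\rho^2/\tau)$.

Throughout the window $y_j=x_j$. Before the correction,
\[
  y_{j+2}=x_{j-1}+\chi(\vartheta)-\tfrac\tau2\chi'(\vartheta)+O(\tau^2)
  \in[-\Pi/4,\Pi/4],
\]
and $Dg\cdot v=-h(x_j)(\chi'''y_{j+2}+\chi''\chi')$. Riemann sums of smooth compactly
supported functions are accurate to $O(\tau^2)$. Integrating by parts, we find that
the window contributes
\[
  \sum\tau Dg\cdot v=-h(x_j)\Bigl(\frac\tau2\int(\chi'')^2+O(\tau^2)\Bigr).
\]
For small $\tau$, the action over the window is thus at most
\[
  \Bigl(2\varepsilon-\frac{\tau n^4}4\int(\chi'')^2\Bigr)\omega_n\psi_n(x_j)
  +C\rho^2/\tau
  \le-\varepsilon\omega_n\psi_n(x_j)+C\rho^2/\tau .
\]
Average over $j$ and use Proposition~\ref{prop:known}(1).
\end{proof}

\begin{lemma}\label{lem:low4}
There is $\varepsilon\in(0,1]$ such that the following holds for all small $\tau$.
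If the projected support of a discrete Mather measure $\nu$ is at distance greater
than $\kappa\tau$ from $Z$, then
$\bar L(\tau)\ge-C(\rho^2+\omega_{2n})$.
\end{lemma}

\begin{proof}
The interpolation of a chain in $\spt\nu$ avoids $Z$. On a regular piece of such a
chain we therefore have $S(x_j)=0$ for all $j$. Proposition~\ref{prop:counter}(3)
and Lemma~\ref{lem:sample} then give
\begin{equation}\label{eq:stretch}
  \int_0^T\overline U(\gamma(\underline t))\,dt
  \le C\Bigl(1+\int_0^Ta\,dt+\rho^2T\Bigr).
\end{equation}
This extends to all finite chains in $\spt\nu$. Indeed, cut the chain into blocks
of $\lceil1/\tau\rceil$ steps and discard the blocks on which
$\int a>\epsilon_0/3$. There are at most $3\epsilon_0^{-1}\int_0^Ta$ of them, each
contributes at most $2$ to the left-hand side, and the pieces between them are
regular. Apply \eqref{eq:stretch} to the random chain of
Proposition~\ref{prop:known}(3), take expectations, divide by $T$ and let
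$T\to\infty$. We obtain
\begin{equation}\label{eq:Ubar}
  \int\overline U\,d\nu\le C\Bigl(\int a\,d\nu+\rho^2\Bigr).
\end{equation}

Let $|v|\le\kappa$ and $\kappa\tau<\frac18$. Then $r^g_\tau(z,v)=0$ unless
$\frac18\le\vartheta\le\frac78$. In that case let $v^j$ be the $y_j$-component of
$v$, so that $|v^j|\le|v-b(z)|$. The formula for $g$, the bound $|h'|^2\le Ch$ and
\eqref{eq:glaeser} give
\[
  |r_\tau^g(z,v)|\le C\tau\bigl(h(y_j)+|v^j|^2\bigr).
\]
The sequence $i^4\omega_i$ decreases for $i\ge2$, and the $\psi_i$ have disjoint
supports. Hence $h\le(2n)^4(U+\omega_{2n})$. Since $\tau n^4\le2c_1\varepsilon$, for
small $\tau$ we get
\[
  L_0-r_\tau^g\ge\tfrac14a-C\varepsilon(\overline U+\omega_{2n}).
\]
Integrate this inequality and use \eqref{eq:gauge} and \eqref{eq:Ubar}:
\[
  \bar L(\tau)\ge\bigl(\tfrac14-C\varepsilon\bigr)\int a\,d\nu
  -C(\rho^2+\omega_{2n}).
\]
The constant $C$ does not depend on $\varepsilon$. We fix
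$\varepsilon\le1/(4C)$.
\end{proof}

\begin{theorem}\label{thm:four}
For every $d\ge4$ there is a $C^\infty$ Tonelli Lagrangian on $\T^d$, quadratic in
$v$, with property {\rm(F)}.
\end{theorem}

\begin{proof}
For $d=4$ take \eqref{eq:L4}. As $\tau\to0$, we have $n\to\infty$ and $\tau$ is
comparable to $n^{-4}$. Thus
\[
  \rho^2/\tau\le Ce^{-cn^2},\qquad
  \omega_n\ge K^{-n}(n!)^{-2},\qquad
  \omega_{2n}\le n^{-2n}\omega_n .
\]
It follows that $\rho^2/\tau+\omega_{2n}=o(\omega_n\ell^{-n})$. For small $\tau$,
the bound of Lemma~\ref{lem:low4} is therefore incompatible with
Lemma~\ref{lem:up4}. So the projected support of every discrete Mather measure
comes within $\kappa\tau$ of $Z$. By Lemma~\ref{lem:gate}, the compact sets $Z$ and
$\mathcal A_L$ are disjoint, and (F) follows.

For $d>4$, add the kinetic energy $\frac12|v'|^2$ of the remaining coordinates.
Both critical values are unchanged. The new Aubry set projects into
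$\mathcal A_L$, and discrete Mather measures project to discrete Mather measures of
$L$. Hence (F) persists.
\end{proof}

\section{Selection of Mather measures and the lower limit}\label{sec:selection}

In this section $L$ is an arbitrary Tonelli Lagrangian. Put
\[
  \mathfrak D(\mu):=\int D_xL(x,v)\cdot v\,d\mu,
\]
and let $\mathfrak D_*$ be the maximum of $\mathfrak D$ over Mather measures. The
proof below carries the two comparisons in \cite[Lemma~3.11]{CM} one order further.

\begin{theorem}\label{thm:selection}
\leavevmode
\begin{enumerate}
\item We have $\bar L(\tau)=-\alpha(H)-\frac\tau2\mathfrak D_*+o(\tau)$. Every weak
limit $\mu$ of discrete Mather measures satisfies $\mathfrak D(\mu)=\mathfrak D_*$.
\item Suppose that $\tA_L$ is a finite disjoint union of equilibria and periodic
orbits $\Gamma_j$, with invariant probability measures $\mu_j$. Then
\[
  \limsup_{\tau\to0}\tA_L^\tau\subset
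  \bigcup\{\Gamma_j:\ \mathfrak D(\mu_j)=\mathfrak D_*\}.
\]
If only one component occurs in this union, then $\tA_L^\tau$ and $\tM_L^\tau$
converge to it in the Hausdorff distance.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\nu_\tau$ be a discrete Mather measure. The average of its images under
$(x,v)\mapsto(x+sv,v)$, for $0\le s\le\tau$, is closed. Hence
\[
  -\alpha(H)\le\int\frac1\tau\int_0^\tau L(x+sv,v)\,ds\,d\nu_\tau
  =\bar L(\tau)+\frac\tau2\mathfrak D(\nu_\tau)+O(\tau^2).
\]
Let $\mu$ be a Mather measure with $\mathfrak D(\mu)=\mathfrak D_*$, and let
$\gamma$ be the Euler--Lagrange trajectory starting at $(x,v)$. By invariance, the
image of $\mu$ under $(x,v)\mapsto(x,\tau^{-1}\int_0^\tau\dot\gamma)$ is
$\tau$-holonomic. On $\spt\mu$,
\[
  L(x,\dot\gamma(s))=L(\gamma(s),\dot\gamma(s))
  -sD_xL(\gamma(s),\dot\gamma(s))\cdot\dot\gamma(s)+O(s^2).
\]
Jensen's inequality and invariance now give
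$\bar L(\tau)\le-\alpha(H)-\frac\tau2\mathfrak D_*+O(\tau^2)$. Thus
$\mathfrak D(\nu_\tau)\ge\mathfrak D_*-O(\tau)$. On the other hand,
Proposition~\ref{prop:known}(4) gives
$\limsup\mathfrak D(\nu_\tau)\le\mathfrak D_*$. Both assertions follow.

(2) Choose compact neighborhoods $O_j$ of the $\Gamma_j$ with disjoint projections.
For small $\tau$ we have $\tA_L^\tau\subset\bigcup_jO_j$, by
Proposition~\ref{prop:known}(5). A static chain has steps of length at most
$\kappa\tau$, so it stays in a single $O_j$. Since $\Phi_\tau$ is bounded, any limit
of its empirical measures is a discrete Mather measure, supported in $O_j$.

Suppose that $\tA_L^\tau$ meets $O_j$ along a sequence $\tau\to0$. A subsequence of
the measures just obtained converges to a Mather measure supported in $O_j$, which
must be $\mu_j$. By (1), $\mathfrak D(\mu_j)=\mathfrak D_*$. This proves the
inclusion. If only one such $j$ exists, all discrete Mather measures are supported
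in $O_j$ for small $\tau$, and so converge to $\mu_j$. Every point of
$\Gamma_j=\spt\mu_j$ is then a limit of points of
$\tM_L^\tau\subset\tA_L^\tau$. Hausdorff convergence follows by compactness.
\end{proof}

\begin{example}\label{ex:two}
On $\T^2$, let $a(x_1)=2+\cos2\pi x_1$, $g(x)=a(x_1)\cos2\pi x_2$ and
\[
  L(x,v)=\tfrac12(v_1-a(x_1))^2+\tfrac12v_2^2+\sin^2(2\pi x_2)+Dg(x)\cdot v .
\]
The sum of the first three terms is nonnegative. It vanishes exactly on the two
periodic orbits $\Gamma_0$ and $\Gamma_{1/2}$ with $v=(a(x_1),0)$ and $x_2=0$ or
$x_2=\frac12$. These orbits form the Aubry set, and each carries a Mather measure.
They are hyperbolic, with transverse linearization $\ddot\xi=8\pi^2\xi$. Along them
$D_xL\cdot v=D^2g[v,v]=\pm a''a^2$. With $T=\int_0^1dx_1/a$, we find
\[
  \mathfrak D(\mu_0)=-\mathfrak D(\mu_{1/2})=\frac1T\int_0^1a''a\,dx_1
  =-\frac{2\pi^2}T<0 .
\]
By Theorem~\ref{thm:selection}, the discrete Aubry and Mather sets converge to
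$\Gamma_{1/2}$ alone, and $\mu_0$ is not a limit of discrete Mather measures. This
answers the questions in \cite[Remarks~5.13 and~6.2]{CM}.
\end{example}

\end{document}
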